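\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The exact range of scales in the MDP]
{MDP for integral functionals of fast and slow diffusions: the exact range of scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60F10, 60J60}
\keywords{Moderate deviations, averaging, Poisson equation, H\"older coefficients}

\begin{abstract}
We study the moderate deviation principle (MDP) for the pair
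$$
X^\eps_t=\frac1{\eps^{\kappa}}\int_0^tH(\xi^\eps_s,Y^\eps_s)ds,\quad
dY^\eps_t=F(\xi^\eps_t,Y^\eps_t)dt+\eps^{1/2-\kappa}G(\xi^\eps_t,Y^\eps_t)dW_t,
$$
where $\xi^\eps$ is a fast ergodic diffusion whose coefficients depend on $Y^\eps$. Given the strength of recurrence, the growth of $H,F,G$ in the fast variable and the H\"older exponents in the slow variable, we find exactly the set of $\kappa\in(0,\frac12)$, endpoints included, for which the MDP is guaranteed. In the setting of Guillin and Liptser it is the whole interval.
\end{abstract}
\maketitle

\section{Introduction}

This paper is devoted to the large deviation principle (LDP), as $\eps\to0$, for the integral functional
\begin{equation}\label{X}
X^\eps_t=\frac1{\eps^\kappa}\int_0^tH(\xi^\eps_s,Y^\eps_s)ds,\qquad 0<\kappa<\tfrac12,
\end{equation}
jointly with the slow component of the fully coupled diffusion
\begin{equation}\label{sys}
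\begin{aligned}
d\xi^\eps_t&=\frac1\eps b(\xi^\eps_t,Y^\eps_t)dt+\frac1{\sqrt\eps}\sigma(\xi^\eps_t,Y^\eps_t)dB_t,&\xi^\eps_0&=z_0\in\R^d,\\
dY^\eps_t&=F(\xi^\eps_t,Y^\eps_t)dt+\eps^{1/2-\kappa}G(\xi^\eps_t,Y^\eps_t)dW_t,&Y^\eps_0&=y_0\in\R^\ell .
\end{aligned}
\end{equation}
The Wiener processes $B,W$ are independent, and the $\R^{d'}$-valued function $H$ is centered under the invariant law of the fast motion.

The value $\kappa=\frac12$ belongs to diffusion approximation \cite{PV2}, and $\kappa=0$ to large deviations proper \cite{Pu3}. In between one expects an LDP with a quadratic rate function of Freidlin--Wentzell type, which is called an MDP. Guillin and Liptser \cite{GL} proved it by replacing $X^\eps$ with a martingale, by means of the Poisson equation, and then averaging the characteristics. They assume a linear restoring drift, two derivatives in $y$, nonsingular averaged covariances, and that $H$ decays faster than $|z|^{-2}$. They also need $\kappa<1-m/2$, where $m$ is the growth exponent of the $y$-derivatives of solutions to some Poisson equations.

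We show that $m$ plays no role, and we determine the true range of $\kappa$. Suppose that, for large $|z|$,
$$
z\cdot b\lesssim-|z|^{1+\alpha},\qquad |H|\lesssim|z|^q,\qquad |F|+|G|^2\lesssim|z|^{q'},
$$
with $\alpha>-1$ and $q'\ge0$. Then the MDP holds for all $\kappa\in(0,\frac12)$ such that
\begin{equation}\label{window}
\frac{\gamma}{1+\alpha+2\gamma}<\kappa<\frac{\theta}{1+\theta},\qquad
\gamma=\max\Big\{0,\ q-2\alpha,\ \frac{q'}2-\alpha\Big\}.
\end{equation}
In general $\theta$ is the H\"older exponent of $\sigma\sigma^*,b,H$ in $y$. If $GG^*$ is elliptic and has the same regularity, then $\theta$ is \emph{twice} this exponent. The functions $b,H,F,G$ need only be measurable in $z$. Both bounds in \eqref{window} are sharp, and we settle the endpoints. Below the window, one excursion of $\xi^\eps$ is cheaper than a Gaussian deviation. Above it, roughness in $y$ creates a bias, and $X^\eps$ need not even tend to zero.

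Let us compare this with related work. For an autonomous fast process, moderate deviations were studied by Liptser and Spokoiny \cite{LS}, Guillin \cite{G}, Guillin and Liptser \cite{GL2} (who allow a singular covariance), and Ganguly and Sundar \cite{GS} (with $\alpha>0$ and growth restrictions on the solution of the Poisson equation). For fully coupled diffusions the closest result after \cite{GL} is that of Morse and Spiliopoulos \cite{MS}. It concerns a different scaling, namely the deviations of the slow motion from its limit, and it admits correlated noises and all moderate scales. It requires two derivatives in the slow variable and restricts the growth: for a fast Ornstein--Uhlenbeck process the slow drift may grow at most like $|z|^{1/2}$. For this process \eqref{window} gives the whole range up to quadratic growth, and the exact range beyond it. Fast jump processes are treated in \cite{Q}.

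For subgeometrically ergodic processes without coupling, restrictions on the speed were obtained in \cite{DG,DGM,DFG}. The last of these papers treats bounded functionals and leaves unbounded ones and averaging for further research. The area under an excursion of a scalar Langevin diffusion has a Weibull tail of index $(1+\alpha)/(q+1-\alpha)$; this was proved by Bazhba, Blanchet, Laeven and Zwart \cite{BBLZ} for $0<\alpha\le1$, $q>2\alpha$, and \cite{NT,Sm} give physical derivations in the Ornstein--Uhlenbeck case. Together with the criterion for independent summands \cite{EL}, this index predicts the left end of \eqref{window}. What we add at this end is that the prediction holds in any dimension and survives full coupling. We know of no earlier counterpart of the right end.

We keep the scheme of \cite{GL} and change the corrector in two ways. First, we cut it off at a logarithmic level in $z$. Polynomial factors then become harmless, and the region beyond the cut-off is controlled by a Lyapunov function that does not depend on $y$. Second, we regularize it in $y$. Plain mollification, as used by R\"ockner, Sun and Xie \cite{RSX,RX}, gives the single H\"older exponent. To double it, we freeze the coefficients on each dyadic block of frequencies in $y$ and invert the generator together with the slow diffusion.

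The assumptions and the two theorems are stated in Section \ref{s2}. Section \ref{s3} constructs the corrector and the approximating martingale. Section \ref{s4} proves the MDP and Section \ref{s5} its sharpness. Auxiliary estimates are proved in the appendices.

\section{Notations, assumptions and main results}\label{s2}

We write $|\cdot|$ for the Euclidean norm, $^*$ for transposition, $P:P'=\tr(P^*P')$, and $[\fm]$ for the quadratic variation of a martingale $\fm$. Put $\jb z=(1+|z|^2)^{1/2}$ and
$$
a=\sigma\sigma^*,\qquad A=GG^*,\qquad \cL^y=\tfrac12a(z,y):\nabla_z^2+b(z,y)\cdot\nabla_z .
$$
All coefficients are Borel. For each $\eps$, $(\xi^\eps,Y^\eps)$ is any weak solution of \eqref{sys} defined for all $t\ge0$. We fix parameters
$$
\alpha>-1,\quad q\in\R,\quad q'\ge0,\quad\theta_1\in(0,1],\quad\theta_2\in[0,1],
\qquad\theta:=\theta_1+\theta_2 .
$$

The conditions on the coefficients are local in $y$. That is, for every $R$ they are required for all $z$ and all $|y|,|y'|\le R$, with positive constants $\lambda,K,N_0,\beta_0$ that may depend on $R$. We write $f\in\cC^0$ if $|f(z,y)|\le K\jb z^{N_0}$ and $f$ is continuous in $y$ for each $z$. For $0<\beta\le1$ we write $f\in\cC^\beta$ if in addition
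$$
|f(z,y)-f(z,y')|\le K\jb z^{N_0}|y-y'|^\beta .
$$

The first assumptions concern the system \eqref{sys}.

\medskip
$\mathbf{(A_a)}$ $a\in\cC^{\theta_1}$, $\lambda I\le a\le KI$, and $|a(z,y)-a(z',y)|\le K\jb z^{N_0}|z-z'|^{\beta_0}$ for $|z-z'|\le1$.

\medskip
$\mathbf{(A_b)}$ $b\in\cC^{\theta_1}$ and $z\cdot b(z,y)\le K-\lambda\jb z^{1+\alpha}$.

\medskip
$\mathbf{(A_{F,G})}$ $F,A\in\cC^0$ and $|F|+|A|\le K\jb z^{q'}$.

\medskip
$\mathbf{(A_\theta)}$ If $\theta_2>0$, then $a,b,A\in\cC^{\theta_2}$ and $A\ge\lambda I$.

\medskip
Under (A$_a$) and (A$_b$) the diffusion generated by $\cL^y$ is well defined and has a unique invariant probability $\pi_y$, with finite moments of all orders; see \cite{SV,PV1} and Appendix \ref{aC}. Set $\overline V(y)=\int V(z,y)\pi_y(dz)$. The next assumption concerns $H$.

\medskip
$\mathbf{(A_H)}$ $H\in\cC^{\theta_1}$, $|H|\le K\jb z^q$ and $\overline H\equiv0$.

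\medskip
Let $u$ be the solution of $\cL^yu=-H$ that has polynomial growth in $z$ and vanishes at $z=0$ (Lemma \ref{C2}). Put
$$
Q=\nabla_zu\,a\,(\nabla_zu)^*,\qquad \mathsf Q=\overline Q,\qquad\mathsf A=\overline A,\qquad\mathsf F=\overline F .
$$
The functions $\mathsf Q,\mathsf A,\mathsf F$ are continuous (Lemma \ref{aver}). We ask that the averaged slow equation be well behaved.

\medskip
$\mathbf{(A_{av})}$ There is $K'$ such that $\max\{y\cdot\mathsf F(y),|\mathsf A(y)|\}\le K'(1+|y|^2)$ on $\R^\ell$. Moreover, either $\mathsf A(y)$ is nonsingular for every $y$, or $\mathsf F$ and $\mathsf A^{1/2}$ are locally Lipschitz.

\medskip
Finally, with $\gamma$ as in \eqref{window}, let $\kappa_-=\gamma/(1+\alpha+2\gamma)$ and $\kappa_+=\theta/(1+\theta)$.

\medskip
$\mathbf{(A_\kappa)}$ $\kappa_-<\kappa<\kappa_+$ if $\theta_2>0$, and $\kappa_-<\kappa\le\kappa_+$ if $\theta_2=0$.

\medskip
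Define
\begin{equation}\label{J}
\mathsf J(X,Y)=\inf\frac12\int_0^\infty|\psi_t|^2dt ,
\end{equation}
where $\inf\emptyset=\infty$ and the infimum is over all $\psi=(\psi',\psi'')$ such that
$$
X_t=\int_0^t\mathsf Q^{1/2}(Y_s)\psi'_sds,\qquad
Y_t=y_0+\int_0^t\big(\mathsf F(Y_s)+\mathsf A^{1/2}(Y_s)\psi''_s\big)ds .
$$
For nonsingular $\mathsf Q$ and $\mathsf A$ this is the rate function of \cite{GL}.

\begin{theorem}\label{main}
Let $0<\kappa<\frac12$ and assume {\rm(A$_a$), (A$_b$), (A$_{F,G}$), (A$_\theta$), (A$_H$), (A$_{av}$), (A$_\kappa$)}. Then $(X^\eps,Y^\eps)$ satisfies the LDP in $C([0,\infty);\R^{d'}\times\R^\ell)$, for the locally uniform topology, with normalization $\eps^{1-2\kappa}\log P$ and good rate function $\mathsf J$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $\alpha,q,q',\theta_1,\theta_2$ be any parameters as above, and let $\kappa\in(0,\frac12)$ violate {\rm(A$_\kappa$)}. Then there is a system with $d=\ell=d'=1$ that satisfies all other assumptions of Theorem \ref{main} and for which the large deviation upper bound with rate function $\mathsf J$ fails.
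\end{theorem}

\begin{remark}
The setting of \cite{GL} is covered by $\alpha=1$, $q=q'=0$, $\theta_1=1$, $\theta_2=0$, for which (A$_\kappa$) is void. So their assumption (A$_{\kappa+m}$) and the decay of $H$ can be deleted. So can their nonsingularity assumption (A$_{A+Q}$), because under their smoothness conditions $\mathsf F$ and $\mathsf A^{1/2}$ are locally Lipschitz (Remark \ref{root}).
\end{remark}

\begin{remark}
Every $\kappa\in(0,\frac12)$ is admissible exactly when $q,q'\le2\alpha$ and $\theta\ge1$. Thus for elliptic $A$ the H\"older exponent $\frac12$ in $y$ suffices, and no smaller common exponent does. For $\alpha=1$, $q>2$, $q'\le2q-2$ we get $\kappa_-=(q-2)/(2q-2)$. Theorem \ref{sharp} concerns the class of systems with given parameters; a particular system may do better.
\end{remark}

\section{Preliminaries}\label{s3}

The aim of this section is to replace $X^\eps$ by a martingale. We drop the index $\eps$ and put
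$$
\delta=\eps^\kappa,\qquad\nu=\eps^{2\kappa-1},\qquad\eta=\eps^{1-\kappa}=\eps/\delta=\delta/\nu .
$$
Thus $\nu$ is the speed, and $\eta$ is the typical displacement of $Y$ in time $\eps$. The letters $C,c,N,N'$ denote positive constants that do not depend on $\eps$ and may change from line to line. The symbol $\eps^{-o(1)}$ stands for a nonrandom quantity that is $O(\eps^{-c})$ for every $c>0$. We abbreviate the process $\int_0^tf(\xi_s,Y_s)ds$ to $\int f$.

\subsection{Localization}
Fix $T>0$ and $R>|y_0|$, and let $\tau=T\wedge\inf\{t:|Y_t|\ge R\}$. Take a Lipschitz map $\varpi:\R^\ell\to\R^\ell$ that is periodic in each coordinate and is the identity on $\{|y|\le R\}$. Replacing $y$ by $\varpi(y)$ in the coefficients changes nothing up to time $\tau$. Hence in this section, in Lemma \ref{aver} and in the appendices we may assume that all functions are periodic in $y$ and that the constants in the assumptions are uniform in $y$.

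A family of events is \emph{negligible} if $\nu^{-1}\log P\to-\infty$. A family of random variables $\zeta$ is \emph{negligible} if $\{|\zeta|>c\}$ is negligible for each $c>0$. It is \emph{tight} if
$$
\lim_{C\to\infty}\limsup_{\eps\to0}\nu^{-1}\log P(|\zeta|>C)=-\infty .
$$
For processes these words refer to the supremum over $[0,\tau]$. Sums and products of tight families are tight. A tight family multiplied by numbers tending to zero is negligible. For a continuous local martingale with $\fm_0=0$,
\begin{equation}\label{bern}
P\Big(\sup_{t\le\tau}|\fm_t|\ge x,\ [\fm]_\tau\le s\Big)\le2e^{-x^2/(2s)} .
\end{equation}
So $\nu^{-1/2}\fm$ is negligible whenever $[\fm]_\tau$ is.

Let $\chi_0:\R^d\to[0,1]$ be smooth, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Put
$$
\rho=\big(\log(1/\eps)\big)^{2/(1+\alpha)},\qquad\chi(z)=\chi_0(z/\rho).
$$
Every function of polynomial growth is $\eps^{-o(1)}$ on $\{|z|\le2\rho\}$. By Lemma \ref{B1}, the variables
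$$
\Xi=\delta^{-2}\int_0^\tau\jb{\xi_s}^{2\alpha}\one_{|\xi_s|\ge\rho}\,ds
\qquad\text{and}\qquad\nu^{-1}\sup_{s\le\tau}\jb{\xi_s}^{1+\alpha}
$$
are tight. The condition $\kappa>\kappa_-$ says that $\delta\nu^{\gamma/(1+\alpha)}\to0$. Therefore
\begin{equation}\label{tails}
\frac1\delta\int\jb z^q\one_{|z|\ge\rho},\qquad\int\jb z^{q'}\one_{|z|\ge\rho},\qquad
\frac{\eps^{-o(1)}}{\delta}\int\one_{\rho\le|z|\le2\rho}
\end{equation}
are negligible. Indeed, they are bounded by $\delta\,\Xi\sup\jb\xi^\gamma$, by $\delta^2\,\Xi\sup\jb\xi^{2\gamma}$ and by $\eps^{-o(1)}\delta\,\Xi$ respectively. This is the only use of $\kappa>\kappa_-$.

\subsection{The corrector}
Write $Df=(\nabla_zf,\nabla_z^2f)$ and $\|f\|_{p,N}=\|\jb z^{-N}f\|_{L^p(\R^d)}$. By H\"older's inequality,
\begin{equation}\label{emb}
\|f\|_{p,N+d+1}\le C\|f\|_{p',N}\qquad(p\le p').
\end{equation}
Let $\cK$ be the class of functions of $z$ such that for each $p<\infty$ some norm $\|\cdot\|_{p,N}$ is finite. Let $\cW=\{f:\ f,Df\in\cK\}$, with Sobolev derivatives.

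For a function $f$ of $z$ that depends on $\eps$ and on parameters (such as $y$), we write $f\prec s$ if for all $p<\infty$ and $c>0$ there are $N,C$ such that
$$
\|f\|_{p,N}\le C\eps^{-c}s
$$
for small $\eps$, uniformly in the parameters. This relation is preserved by multiplication by functions of polynomial growth, by sums of $O(\log(1/\eps))$ terms, and by integration over parameters. If $f\prec s$, then the following also hold.

\smallskip
(P1) If $f$ is continuous in $y$ and $f(\cdot,y)-f(\cdot,y')\prec\eps^{-C}s|y-y'|^\beta$ for some $C,\beta>0$, then $\sup_y|f|\prec s$.

(P2) If $\nabla_zf\prec\eps^{-C}s$ for some $C$, then $|f|\le\eps^{-o(1)}s$ for $|z|\le2\rho$.

\smallskip\noindent
For (P1), chain over dyadic grids in $y$, starting at mesh $\eps^{C/\beta}$, and bound each maximum by the $\ell^p$-sum. For $p>\ell/\beta$ this loses a factor $O(\eps^{-C\ell/(\beta p)})$. Now take $p$ large and use \eqref{emb}. For (P2), apply Sobolev's inequality on balls of radius $\eps^C$, which loses $O(\eps^{-Cd/p})$.

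Apart from the term $\eps F\cdot\nabla_y$, the generator of $(\xi,Y)$ multiplied by $\eps$ is
$$
\cA=\cL^y+\tfrac12\eta^2A(z,y):\nabla_y^2 .
$$

\begin{lemma}\label{corr}
Let $f\in\cC^{\theta_1}$ be scalar with $\overline f\equiv0$, and let $u$ solve $\cL^yu=-f$ as in Lemma \ref{C2}.

{\rm(i)} There are functions $w=w_\eps(z,y)$, each a finite sum of products of an element of $\cW$ and a smooth periodic function of $y$, such that
\begin{equation}\label{w1}
|w|\le\eps^{-o(1)},\quad|\nabla_z(w-u)|+\eta|\nabla_yw|\le\eps^{-o(1)}\eta^{\theta_1}\qquad(|z|\le2\rho),
\end{equation}
and $M_\eps:=\eta^{-\theta}\sup_y|\cA w+f|$ satisfies $M_\eps\prec1$.

{\rm(ii)} If $\theta_2=0$, there is $N$ such that for every $s>0$ one can in addition achieve $\|M_\eps\|_{2d,N}\le s$ for small $\eps$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a real Schwartz function on $\R^\ell$ whose Fourier transform is $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. Let $S_h$ be convolution in $y$ with $\varphi_h=h^{-\ell}\varphi(\cdot/h)$, and let $u_h=S_hu-S_{2h}u$. Lemma \ref{C2} gives
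\begin{equation}\label{moll}
u_h,\ Du_h,\ D(S_hu-u)\prec h^{\theta_1},\qquad\nabla_y^jS_hu\prec h^{\theta_1-j}\quad(j\ge1).
\end{equation}
Let $h_*$ be the largest power of $\frac12$ with $h_*^{\theta_1}\le\eta^2$.

In Steps 1 and 3, $w$ is a trigonometric polynomial in $y$ of degree at most $\eps^{-C}$ with $w,Dw\prec1$. Its $y$-derivatives therefore obey the crude bounds needed in (P1) and (P2). So for (i) it suffices to prove
\begin{equation}\label{w2}
w\prec1,\qquad D(w-u),\ \eta\nabla_yw\prec\eta^{\theta_1},\qquad\cA w+f\prec\eta^\theta .
\end{equation}

\smallskip\emph{Step 1: part {\rm(i)} for $\theta_2=0$.}
Take $w=S_\eta u$. Then $\cL^yw+f=\cL^y(S_\eta u-u)$, and \eqref{w2} follows from \eqref{moll}. Here (P1) is applied separately to $\cL^yw+f$ and to $\eta^2\nabla_y^2w$, so no regularity of $A$ is used.

\smallskip\emph{Step 2: the frozen resolvent.}
For a fixed $y'$ let
$$
\cA^{y'}=\cL^{y'}+\tfrac12\eta^2A(z,y'):\nabla_y^2 .
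$$
Let $z_t$ be the diffusion generated by $\cL^{y'}$, and let $\Sigma_t=\int_0^tA(z_s,y')ds$. Denote by $\Gamma_\Sigma$ the centered Gaussian law on $\R^\ell$ with covariance $\eta^2\Sigma$.

Suppose that $\theta_2>0$, so that $A\ge\lambda I$. For $h_*\le h\le1$ let $\mathcal P_h$ be the space of trigonometric polynomials in $y$ with frequencies $\frac1{2h}\le|k|\le\frac2h$ and coefficients in $\cK$. On $\mathcal P_h$, the operator $\nabla_y^j$ and convolution with $\Gamma_{tI}$ act as convolutions with kernels of $L^1$-norm at most $Ch^{-j}$ and $Ce^{-ct\eta^2/h^2}$ respectively \cite[Lemmas 2.1 and 2.4]{BCD}.

Let $g\in\mathcal P_h$. By Lemma \ref{C1}(iii), applied to each Fourier mode, the equation $\cA^{y'}v=-g$ has a unique solution in $\mathcal P_h$ with coefficients in $\cW$, namely
\begin{equation}\label{FK}
v(z,y)=E_z\int_0^\infty\big(g(z_t,\cdot)*\Gamma_{\Sigma_t}\big)(y)\,dt .
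\end{equation}
We claim that
\begin{equation}\label{res}
g\prec s\quad\Longrightarrow\quad(\eta/h)^2v\prec s,\quad Dv\prec s .
\end{equation}
By (P1), $M=\sup_y|g|\prec s$. As $\Sigma_t\ge\lambda tI$, the integrand in \eqref{FK} is bounded by $Ce^{-\mu t}M(z_t)$ with $\mu=c(\eta/h)^2$. Jensen's inequality and Lemma \ref{C1}(i) give, for every integer $n\ge1$,
$$
\mu|v|\le C\Big(\mu E_z\int_0^\infty e^{-\mu t}M^n(z_t)dt\Big)^{1/n}
\le C(1+\mu)^{1/n}\jb z^{N'}\|M\|_{nd,N}.
$$
Since $\mu\le\eps^{-C}$ and $n$ is arbitrary, $\mu v\prec s$. Hence $\eta^2\nabla_y^2v\prec s$, and the equation gives $\cL^{y'}v\prec s$. Lemma \ref{C1}(ii) now yields $Dv\prec s$.

\smallskip\emph{Step 3: part {\rm(i)} for $\theta_2>0$.}
For dyadic $h\in[h_*,1]$ define $v_h^{y'}\in\mathcal P_h$ by either of the equivalent equations
$$
\cA^{y'}v_h^{y'}=\cL^{y'}u_h,\qquad
\cA^{y'}(v_h^{y'}-u_h)=-\tfrac12\eta^2A(\cdot,y'):\nabla_y^2u_h .
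$$
Put $s_h=h^{\theta_1}\min\{1,(\eta/h)^2\}$. Apply \eqref{res} to the first equation if $h<\eta$, and to the second if $h\ge\eta$. Together with \eqref{moll}, this gives in both cases
\begin{equation}\label{v1}
(\eta/h)^2v_h^{y'}\prec s_h,\qquad D(v_h^{y'}-u_h)\prec s_h .
\end{equation}
Consequently, by (A$_\theta$),
\begin{equation}\label{v2}
\begin{aligned}
\cA^{y''}v_h^{y'}-\cL^{y''}u_h
&=(\cL^{y''}-\cL^{y'})(v_h^{y'}-u_h)\\
&\quad+\tfrac12\eta^2\big(A(\cdot,y'')-A(\cdot,y')\big):\nabla_y^2v_h^{y'}
\prec s_h|y'-y''|^{\theta_2}.
\end{aligned}
\end{equation}
The left side equals $\cA^{y''}(v_h^{y'}-v_h^{y''})$. So \eqref{res} gives
\begin{equation}\label{v3}
(\eta/h)^2(v_h^{y'}-v_h^{y''})\prec s_h|y'-y''|^{\theta_2}.
\end{equation}

Now set
$$
w_h(z,y)=\int_{\R^\ell}\varphi_h(y-y')v_h^{y'}(z,y)dy',\qquad w=S_2u+\sum_{h_*\le h\le1}w_h .
$$
In the following identity, derivatives act on the argument of $v_h^{y'}$ and not on its superscript:
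\begin{align*}
\cA w_h-\cL^yu_h&=\int\varphi_h(y-y')\big(\cA v_h^{y'}-\cL^yu_h\big)dy'\\
&\quad+\eta^2A:\int\Big(\nabla\varphi_h(y-y')\otimes\nabla_yv_h^{y'}+\tfrac12\nabla^2\varphi_h(y-y')v_h^{y'}\Big)dy' .
\end{align*}
The first term is $\prec s_hh^{\theta_2}$ by \eqref{v2} with $y''=y$. The derivatives of $\varphi_h$ have integral zero, so in the second term we may replace $v_h^{y'}$ by $v_h^{y'}-v_h^{y''}$ with $y''=y$. By \eqref{v3} this term is also $\prec s_hh^{\theta_2}$. Since $\theta\le2$, we have $s_hh^{\theta_2}\le\eta^\theta$. Thus
$$
\cA w+f=\tfrac12\eta^2A:\nabla_y^2S_2u+\sum_h(\cA w_h-\cL^yu_h)+\cL^y(S_{h_*}u-u)\prec\eta^\theta .
$$
Finally, \eqref{v1} gives $w_h\prec h^{\theta_1}$, $D(w_h-u_h)\prec s_h\le\eta^{\theta_1}$ and $\eta\nabla_yw_h\prec(h/\eta)s_h\le\eta^{\theta_1}$. This proves \eqref{w2}.

\smallskip\emph{Step 4: part {\rm(ii)}.}
Now $\theta=\theta_1$, and $A$ may be singular. Take parameters $\iota,\mu\in(0,1)$. The exponents $N,N'$ below do not depend on them. By Lemma \ref{C2}, $\widetilde u=S_{h_*}u$ satisfies $|\widetilde u(z,y)-\widetilde u(z,y')|\le C\jb z^N|y-y'|^\theta$. Put $u^\circ=\widetilde u*\Gamma_{\iota^2I}$. This is the convolution of $u$ with a kernel $\varphi^\circ$ of integral $1$, and $\int|\varphi^\circ(y)||y|^\theta dy\le C(\iota\eta)^\theta$ for small $\eps$. Since
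$$
\cL^yu^\circ+f=\int\varphi^\circ(y-y')\big[(\cL^y-\cL^{y'})u(\cdot,y')+f(\cdot,y)-f(\cdot,y')\big]dy'
$$
and $\sup_y|Du|\in\cK$, we get
\begin{equation}\label{e1}
\big\|\sup_y|\cL^yu^\circ+f|\big\|_{2d,N}\le C(\iota\eta)^\theta .
\end{equation}

Let $\{\zeta_i\}$ be a smooth periodic partition of unity with bounded overlap. We take $\zeta_i$ supported within distance $\sqrt\eta$ of a point $y_i$, modulo periods, and $|\nabla^j\zeta_i|\le C\eta^{-j/2}$. Using Lemma \ref{C1}(iii) mode by mode, solve
$$
(\cA^{y_i}-\mu)e_i=-\tfrac12\eta^2A(\cdot,y_i):\nabla_y^2u^\circ ,
$$
and set $w=u^\circ+\sum_i\zeta_ie_i$. With $y'=y_i$ and $\Theta_t=\iota^2I+\Sigma_t$ we have, as in \eqref{FK},
$$
e_i=\tfrac12\eta^2E_z\int_0^\infty e^{-\mu t}A(z_t,y_i):\nabla_y^2\big(\widetilde u(z_t,\cdot)*\Gamma_{\Theta_t}\big)dt .
$$
This gives $|\nabla_y^je_i|\le C_{\iota,\mu}\eta^{\theta-j}\jb z^N$ for $j\le3$. By Lemma \ref{C1}(ii), $De_i$ and $\eta\nabla_yDe_i$ are $\prec\eta^\theta$. In particular \eqref{w1} holds. There are at most $\eps^{-C}$ indices $i$, so (P1) also gives $\max_i\sup_y|De_i|\prec\eta^\theta$.

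We need a better bound on $\mu e_i$. For a standard normal vector $\mathcal N$,
$$
\eta^2\nabla_y^2(\widetilde u*\Gamma_\Theta)
=E\big[\big(\widetilde u(z,y+\eta\Theta^{1/2}\mathcal N)-\widetilde u(z,y)\big)
\Theta^{-1/2}(\mathcal N\mathcal N^*-I)\Theta^{-1/2}\big].
$$
Hence $\eta^2|A:\nabla_y^2(\widetilde u*\Gamma_\Theta)|\le C\eta^\theta\jb z^N(\tr\Theta)^{\theta/2}\tr(\Theta^{-1}A)$. Moreover,
$$
\int_0^t\tr\big(\Theta_s^{-1}A(z_s,y_i)\big)ds=\log\frac{\det\Theta_t}{\det\Theta_0}\le\ell\log\frac{\tr\Theta_t}{\iota^2},
$$
and $\tr\Theta_t\le C(1+t)\sup_{s\le t}\jb{z_s}^{q'}$. By \eqref{supz} with $k$ large, and since $\theta/2<3/4$,
$$
E_z\Big[\sup_{s\le t}\jb{z_s}^N(\tr\Theta_t)^{\theta/2}\log\frac{\tr\Theta_t}{\iota^2}\Big]
\le C_\iota\jb z^{N'}(1+t)^{3/4}.
$$
Integration by parts in $t$ now yields
\begin{equation}\label{e2}
\mu|e_i|\le C_\iota\mu^{1/4}\eta^\theta\jb z^{N'} .
\end{equation}

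The residual is
\begin{align*}
\cA w+f&=(\cL^yu^\circ+f)+\sum_i\zeta_i\mu e_i
+\tfrac12\eta^2\sum_i\zeta_i\big(A-A(\cdot,y_i)\big):\nabla_y^2(u^\circ+e_i)\\
&\quad+\sum_i\Big[\zeta_i(\cL^y-\cL^{y_i})e_i+\eta^2A:\big(\nabla\zeta_i\otimes\nabla_ye_i+\tfrac12e_i\nabla^2\zeta_i\big)\Big].
\end{align*}
The supremum in $y$ of the last sum is $\prec\eta^{3\theta/2}$. The third term is at most
$$
C_{\iota,\mu}\eta^\theta\jb z^N\sup_{|y-y'|\le\sqrt\eta}|A(z,y)-A(z,y')| ,
$$
which is $o(\eta^\theta)$ in $\|\cdot\|_{2d,N'}$ by dominated convergence. So $M_\eps\prec1$, and by \eqref{e1} and \eqref{e2}, for some $N$,
$$
\limsup_{\eps\to0}\|M_\eps\|_{2d,N}\le C\iota^\theta+C_\iota\mu^{1/4}.
$$
It remains to choose $\iota$ small and then $\mu$ small.
\end{proof}

\subsection{The martingale approximation}

\begin{lemma}\label{ito}
For $f,u,w$ as in Lemma \ref{corr}, the process
\begin{equation}\label{dec}
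\frac1\delta\int\chi f-\nu^{-1/2}\int\chi\nabla_zu\,\sigma\,dB-\frac1\delta\int\chi(\cA w+f)
\end{equation}
is negligible, and $\int\chi M_\eps\le\eps^{-o(1)}$ on $[0,\tau]$ outside a negligible event. Furthermore, $\int\chi f$ is negligible.
\end{lemma}

\begin{proof}
Apply the It\^o--Krylov formula \cite[\S2.10]{Kr} to the factors of $\chi w$ that depend on $z$, and use the product rule. With $r=w\cL^y\chi+\nabla_zw\cdot a\nabla\chi$ we get
\begin{align*}
\eta\,(\chi w)(\xi_s,Y_s)\Big|_0^t&=\frac1\delta\int\chi\cA w+\frac1\delta\int r+\int\chi F\cdot\eta\nabla_yw\\
&\quad+\nu^{-1/2}\int(\chi\nabla_zw+w\nabla\chi)\sigma\,dB+\nu^{-1/2}\int\chi\eta\nabla_yw\,G\,dW .
\end{align*}
By \eqref{w1}, the left side and the integral containing $F$ tend to zero uniformly. The functions $r$ and $w\nabla\chi$ are bounded by $\eps^{-o(1)}\one_{\rho\le|z|\le2\rho}$, so their contributions are negligible by \eqref{tails} and \eqref{bern}. By \eqref{w1} and \eqref{bern}, the integral in $dW$ is negligible, and so is the error made in replacing $\nabla_zw$ by $\nabla_zu$. This proves the first claim.

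The second claim is Lemma \ref{A2}, since $\|\chi M_\eps\|_{d,-N_1}=\eps^{-o(1)}$. For the third, multiply \eqref{dec} by $\delta$. The quadratic variation of $\delta\int\chi\nabla_zu\,\sigma\,dB$ is at most $\delta^2\eps^{-o(1)}$, and $|\cA w+f|\le\eta^\theta M_\eps$.
\end{proof}

\begin{lemma}\label{occ}
For every $N$ there is $C_N$ with the following property. If $s>0$ and the functions $M=M_\eps(z)\ge0$ satisfy $\|M\|_{2d,N}\le s$, then $\int\chi M\le C_Ns$ on $[0,\tau]$ outside a negligible event.
\end{lemma}

\begin{proof}
Take $N_1$ from Lemma \ref{A2} and $k=2N+N_1$. Then $M\le s\jb z^k+s^{-1}\jb z^{-k}M^2$. The second summand has $\|\cdot\|_{d,-N_1}$-norm at most $s$, so Lemma \ref{A2} applies to it. For the first, apply the last claim of Lemma \ref{ito} to $f=\jb z^k-\pi_y(\jb\cdot^k)$, which lies in $\cC^{\theta_1}$ by Lemma \ref{C2}.
\end{proof}

From now on $u$ again solves $\cL^yu=-H$. Define
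$$
\widehat X_t=\nu^{-1/2}\int_0^t\chi(\xi_s)(\nabla_zu\,\sigma)(\xi_s,Y_s)dB_s .
$$
In terms of the original coefficients, this definition does not depend on $R$.

\begin{lemma}\label{equiv}
The process $X-\widehat X$ is negligible.
\end{lemma}

\begin{proof}
We argue for each component. By \eqref{tails}, $\delta^{-1}\int(1-\chi)H$ is negligible. By Lemma \ref{ito}, up to negligible terms $|X-\widehat X|$ is then at most
$$
\frac{\eta^\theta}\delta\int\chi M_\eps=\eps^{\theta-(1+\theta)\kappa}\int\chi M_\eps .
$$
If $\kappa<\kappa_+$, this is negligible by Lemma \ref{ito}. If $\kappa=\kappa_+$, then $\theta_2=0$ and the prefactor is $1$. Lemmas \ref{corr}(ii) and \ref{occ} then give the bound $C_Ns$ outside a negligible event. Here $s$ is arbitrary, and $X-\widehat X$ does not depend on it.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s4}

We first show that averaging takes place superexponentially fast.

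\begin{lemma}\label{aver}
Let $V\in\cC^0$. Then $\overline V$ is continuous and $\int(\chi^2V-\overline V)$ is negligible. If $|V|\le K\jb z^{q'}$, then $\int(V-\overline V)$ is negligible too.
\end{lemma}

\begin{proof}
The function $V_h=S_hV$ belongs to $\cC^1$. The function $M_h=\sup_y|V-V_h|$ is bounded by a fixed polynomial and tends to zero pointwise as $h\to0$. Hence $\|M_h\|_{2d,N}\to0$ for some $N$. By Lemma \ref{C1}(i), $\overline{V_h}\to\overline V$ uniformly. By Lemma \ref{C2}, $\overline{V_h}\in\cC^{\theta_1}$, so $\overline V$ is continuous.

For fixed $h$, the process $\int\chi(V_h-\overline{V_h})$ is negligible by Lemma \ref{ito}. Applying Lemma \ref{occ} to $M_h$ and letting $h\to0$, we see that $\int\chi(V-\overline V)$ is negligible. The remaining terms $\int(1-\chi)\overline V$, $\int(\chi-\chi^2)V$ and, under the growth bound, $\int(1-\chi)V$ are negligible by \eqref{tails}.
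\end{proof}

Put $Z=(\widehat X,Y)$ and
$$
\mathfrak b=(0,F),\quad\mathfrak c=\operatorname{diag}(\chi^2Q,A),\qquad
\mathsf b=(0,\mathsf F),\quad\mathsf c=\operatorname{diag}(\mathsf Q,\mathsf A).
$$
Then $Z=Z_0+\int\mathfrak b+\nu^{-1/2}\fm$, where $\fm$ is a continuous local martingale with $[\fm]=\int\mathfrak c$. Note that $Q\in\cC^0$ by Lemma \ref{C2}. Let $g(t,y)$ be a step function in $t$ that is continuous in $y$. By Lemma \ref{aver}, for all $T$ and $R$,
\begin{equation}\label{char}
\int g\,(\mathfrak b-\mathsf b)\quad\text{and}\quad\int g\,(\mathfrak c-\mathsf c)\quad\text{are negligible.}
\end{equation}
The passage from \eqref{char} to the LDP is Puhalskii's method \cite{Pu2}. We give the argument because $\mathsf c$ is only continuous and may be singular. Let $\mathsf J_T$ be the analogue of \eqref{J} on $[0,T]$, and let $\|\cdot\|_T$ be the supremum norm on $[0,T]$.

\subsection*{Exponential tightness}
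Apply It\^o's formula to $\log(1+|Y|^2)$ on $[0,\tau]$. By \eqref{char} and (A$_{av}$), outside a negligible event the drift part is at most $C$ and the martingale part has quadratic variation at most $C/\nu$, with $C$ independent of $R$. So \eqref{bern} gives
\begin{equation}\label{cont}
\lim_{R\to\infty}\limsup_{\eps\to0}\nu^{-1}\log P(\|Y\|_T\ge R)=-\infty .
\end{equation}
Next fix $R$ and $\Delta>0$. Outside a negligible event, the increments of $\int\mathfrak b$ and $[\fm]$ over subintervals of $[0,\tau]$ of length at most $\Delta$ are bounded by $C_R\Delta$. Use \eqref{bern} on each interval of a grid of mesh $\Delta$, and then \eqref{cont}. We obtain, for every $c>0$,
$$
\lim_{\Delta\to0}\limsup_{\eps\to0}\nu^{-1}\log P\Big(\sup_{s,t\le T,\ |t-s|\le\Delta}|Z_t-Z_s|>c\Big)=-\infty .
$$
This is the criterion for exponential tightness in $C[0,T]$ along any sequence $\eps\to0$; see \cite{Pu1}.

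\subsection*{Local upper bound}
Let $\phi=(x,y)$ be a continuous path with $\phi_0=Z_0$, and take $R=\|y\|_T+2$. For a step function $g(t)$, the process
\begin{equation}\label{dens}
\begin{aligned}
\mathcal E&=\exp\Big(\nu^{1/2}\int g\cdot d\fm-\frac\nu2\int g\cdot\mathfrak cg\Big)\\
&=\exp\Big(\nu\Big[\int g\cdot dZ-\int g\cdot\mathfrak b-\frac12\int g\cdot\mathfrak cg\Big]\Big)
\end{aligned}
\end{equation}
is a supermartingale. By \eqref{char} and the continuity of $\mathsf b$ and $\mathsf c$, Chebyshev's inequality gives
$$
\lim_{r\to0}\limsup_{\eps\to0}\nu^{-1}\log P(\|Z-\phi\|_T\le r)\le-S,
$$
where
$$
S=\sup_g\Big[\Lambda(g)-\frac12\|\mathsf c^{1/2}(y)g\|^2_{L^2[0,T]}\Big],\qquad
\Lambda(g)=\int_0^Tg\cdot\big(d\phi-\mathsf b(y)dt\big).
$$
If $S<\infty$, then $|\Lambda(g)|\le\sqrt{2S}\,\|\mathsf c^{1/2}(y)g\|_{L^2}$. By the Riesz theorem, $\Lambda(g)=\int_0^T\psi\cdot\mathsf c^{1/2}(y)g\,dt$ for some $\psi$ with $\|\psi\|_{L^2}^2\le2S$. Thus $S\ge\mathsf J_T(\phi)$.

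\subsection*{Local lower bound}
Let $J=\mathsf J_T(\phi)<\infty$, let $\psi=(\psi',\psi'')$ be an optimal control, and let $0<r<1$. Keep $R=\|y\|_T+2$. Choose step functions $\psi_n=(\psi_n',\psi_n'')\to\psi$ and $\dot y_n\to\dot y$ in $L^2[0,T]$. If $\mathsf F$ and $\mathsf A^{1/2}$ are locally Lipschitz, put $k_n(t,\cdot)=\psi_n(t)$. Otherwise $\mathsf A$ is nonsingular, and we put
$$
k_n(t,\cdot)=\big(\psi_n'(t),\ \mathsf A^{-1/2}(\cdot)(\dot y_n(t)-\mathsf F(\cdot))\big).
$$
Let $g_n=(\mathsf c^{1/2}+n^{-1}I)^{-1}k_n$. Then
$$
|\mathsf cg_n-\mathsf c^{1/2}k_n|\le|k_n|/n,\qquad g_n\cdot\mathsf cg_n\le|k_n|^2 .
$$
Consider continuous paths $\widetilde\phi=(\widetilde x,\widetilde y)$ on intervals $[0,t_0]\subset[0,T]$ such that $|\widetilde y|\le R$ and
\begin{equation}\label{appr}
\sup_{t\le t_0}\Big|\widetilde\phi_t-\phi_0-\int_0^t(\mathsf b+\mathsf cg_n)(s,\widetilde y_s)ds\Big|\le\frac1n .
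\end{equation}
As $n\to\infty$, we have $\widetilde y\to y$ uniformly over all such paths. This follows from Gronwall's lemma in the first case and directly in the second. Therefore $k_n(t,\widetilde y_t)\to\psi_t$ in $L^2[0,t_0]$, and $\widetilde x\to x$ by the continuity of $\mathsf Q^{1/2}$. Fix $n$ so large that, with $g=g_n$, all these paths satisfy
\begin{equation}\label{close}
\|\widetilde\phi-\phi\|_{t_0}<r,\qquad\frac12\int_0^{t_0}(g\cdot\mathsf cg)(s,\widetilde y_s)ds\le J+r .
\end{equation}

Let $\tau'$ be the minimum of $\tau$ and the first time at which $\frac12\int g\cdot\mathfrak cg=J+2r$. Put $d\widetilde P=\mathcal E_{\tau'}dP$, with $g=g(t,Y_t)$ in \eqref{dens}. This is a probability measure, and $E\mathcal E_{\tau'}^2\le e^{2\nu(J+2r)}$. By the Cauchy--Schwarz inequality, negligible events have $\widetilde P$-probability tending to zero.

Under $\widetilde P$, the process $\widetilde\fm=\fm-\nu^{1/2}\int\mathfrak cg$ is a local martingale on $[0,\tau']$, and its quadratic variation is bounded in probability. Also
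$$
Z=Z_0+\int(\mathfrak b+\mathfrak cg)+\nu^{-1/2}\widetilde\fm,\qquad
\nu^{-1}\log\mathcal E=\nu^{-1/2}\int g\cdot d\widetilde\fm+\frac12\int g\cdot\mathfrak cg .
$$
Hence the following hold with $\widetilde P$-probability tending to one. First, by \eqref{char}, $Z$ satisfies \eqref{appr} on $[0,\tau']$. Then \eqref{close} and \eqref{char} force $\tau'=T$ and $\|Z-\phi\|_T<r$. Finally, $\mathcal E_T\le e^{\nu(J+3r)}$. Thus
$$
\liminf_{\eps\to0}\nu^{-1}\log P(\|Z-\phi\|_T<r)\ge-J-3r .
$$

\subsection*{Conclusion}
The two local bounds and exponential tightness give the LDP for $Z$ in $C[0,T]$ with good rate function $\mathsf J_T$ \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. By Lemma \ref{equiv} and \eqref{cont}, the pair $(X,Y)$ is exponentially equivalent to $Z$ and so satisfies the same LDP \cite[Theorem 4.2.13]{DZ}. Since $\mathsf J=\sup_T\mathsf J_T$, the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ} completes the proof. \qed

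\section{The proof of Theorem \ref{sharp}}\label{s5}

In both examples $z_0=y_0=0$, $\sigma=\sqrt2$ and $b=-U'$, where $U(z)=\jb z^{1+\alpha}$. The fast process is autonomous, with generator $\cL$ and even invariant density proportional to $e^{-U}$.

\subsection{The case $\kappa\le\kappa_-$}
Take $H=z\jb z^{q-1}$, $F=z\jb z^{q'-1}$ and $G=1$. Then $\mathsf F=0$, $\mathsf A=1$, $\mathsf Q$ is constant, and all assumptions except (A$_\kappa$) hold.

Let $z_t=\xi_{\eps t}$ and, for large $n$, let $\vartheta$ be its exit time from $(-2n,2n)$. Fix $C_0$ so large that $U''+C_0U'^2\ge c\jb z^{2\alpha}$ on $\R$. This is possible because $U''(0)>0$ and $|U''|\le C\jb z^{\alpha-1}\le C\jb z^{2\alpha}$. Let $\widetilde P$ be the law under which the drift of $z_t$ is $C_0U'$ until $\vartheta$. It\^o's formula for $U$ gives
$$
\widetilde E\int_0^\vartheta\jb{z_t}^{2\alpha}dt\le Cn^{1+\alpha}.
$$
So $\widetilde P(\vartheta\le Cn^{1+|\alpha|})\ge\frac12$. By Girsanov's theorem the relative entropy of $\widetilde P$ with respect to $P$, up to time $\vartheta$, is at most $Cn^{1+\alpha}$. The entropy inequality yields
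$$
P(\vartheta\le Cn^{1+|\alpha|})\ge\exp(-Cn^{1+\alpha}).
$$
After $\vartheta$, with conditional probability at least $\frac12$, the process remains in $\{n\le|z|\le3n\}$ for a time $cn^{1-\alpha}$. Indeed, for small $c$ the drift moves it by at most $n/2$ in this time, and the noise has variance $o(n^2)$. During this stay $X$ changes by at least $c\eta n^{q+1-\alpha}$, and $\int F$ changes by at least $c\eps n^{q'+1-\alpha}$. In the original time scale the stay ends before $C\eps n^{1+|\alpha|}$.

Put $\gamma'=(q'/2-\alpha)^+$, and note that $1+|\alpha|\le1+\alpha+2\gamma'$. Let $L$ be large. There are two cases.

(a) $\kappa\le\gamma'/(1+\alpha+2\gamma')$. Then $\gamma'>0$, the number $\varsigma=(1+\alpha)/(q'+1-\alpha)$ lies in $(0,1)$, and $\eps^{-\varsigma}\le\nu$. Define $n$ by $\eps n^{q'+1-\alpha}=L$. Then $\eps n^{1+|\alpha|}\le L$.

(b) $\gamma'/(1+\alpha+2\gamma')<\kappa\le\kappa_-$. Then $\gamma=q-2\alpha>0$, the number $\varsigma=(1+\alpha)/(q+1-\alpha)$ lies in $(0,1)$, and $\eta^{-\varsigma}\le\nu$. Define $n$ by $\eta n^{q+1-\alpha}=L$. Then $\eps n^{1+|\alpha|}\le C_L\delta^2\nu^{2\gamma'/(1+\alpha)}\to0$.

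In both cases $n\to\infty$ and $n^{1+\alpha}\le L^\varsigma\nu$. The term $\nu^{-1/2}W$ in $Y$ is independent of $\xi$ and tends to zero. Hence, with constants independent of $L$,
$$
\liminf_{\eps\to0}\nu^{-1}\log P\Big(\sup_{t\le CL}(|X_t|+|Y_t|)\ge cL\Big)\ge-CL^\varsigma .
$$
On this closed set $\mathsf J\ge c'L$, by the Cauchy--Schwarz inequality. The upper bound therefore fails for large $L$.

\subsection{The case $\kappa\ge\kappa_+$, $\theta_2>0$}
Here $\theta<1$, since $\kappa<\frac12$. Let $k(z)\not\equiv0$ be smooth, odd and compactly supported. Let $\omega\not\equiv0$ be smooth, $1$-periodic and zero on $[-\frac14,\frac14]$. Choose $\eps_j\downarrow0$ so fast that, with $\eta_j=\eps_j^{1-\kappa}$,
$$
\eta_{j+1}\le\eta_j/2,\qquad\eps_j^{1/2-\kappa}=o(\eta_{j-1}),\qquad\sum_{i>j}\eta_i^{\theta_1\wedge\theta_2}\le\eps_j .
$$
Set $F=0$, $G=\sqrt A$ and
\begin{align*}
A(z,y)&=1+\sum_j\eta_j^{\theta_2}k(z)\omega''(y/\eta_j),\\
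H(z,y)&=-\sum_j\eta_j^{\theta_1}\Big[\cL k(z)\,\omega(y/\eta_j)+\tfrac12k(z)\omega''(y/\eta_j)\Big].
\end{align*}
For small $\eps_1$ we have $\frac12\le A\le\frac32$. The two lacunary series belong to $\cC^{\theta_2}$ and $\cC^{\theta_1}$ respectively. The function $H$ is centered, bounded and compactly supported in $z$. So all assumptions except (A$_\kappa$) hold, and weak solutions exist for all time. As $\mathsf Q$ is bounded, $\mathsf J(X,Y)\ge c|X_1|^2$. The upper bound would thus imply that $X_1\to0$ in probability.

Let $\eps=\eps_j$ and $j\to\infty$. With probability tending to one, $|Y|\le\eta_{j-1}/4$ on $[0,1]$. For such $y$ the terms of index $i<j$ vanish, and those of index $i>j$ add up to $O(\eps)$. Hence $w=\eta^{\theta_1}k(z)\omega(y/\eta)$ satisfies there
$$
\cA w+H=\tfrac12\eta^\theta k(z)^2\omega''(y/\eta)^2+O(\eps).
$$
The functions $w$, $\partial_zw$ and $\eta\partial_yw$ are bounded. It\^o's formula for $\eta w$ therefore gives
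$$
X_1=\frac{\eta^\theta}{2\delta}\,I_\eps+o_P(1),\qquad I_\eps=\int_0^1k(\xi_t)^2\omega''(Y_t/\eta)^2dt ,
$$
and $\eta^\theta/\delta\ge1$ because $\kappa\ge\kappa_+$.

We have $E(G(\xi_t,Y_t)-1)^2\to0$ uniformly in $t\le1$. So, uniformly in $t\in[\eps,1]$, the increment $(Y_t-Y_{t-\eps})/\eta$ differs by $o(1)$ in $L^2$ from the standard normal variable $\mathcal N=\eps^{-1/2}(W_t-W_{t-\eps})$. This variable is independent of $(\xi_t,Y_{t-\eps})$. By the ergodic theorem for $\xi$,
$$
\liminf_{j\to\infty}EI_\eps\ge\pi(k^2)\min_xE\,\omega''(x+\mathcal N)^2>0 .
$$
Since $I_\eps$ is bounded, it does not tend to zero in probability, and neither does $X_1$.

\subsection{The case $\kappa>\kappa_+$, $\theta_2=0$}
Use the previous example with $\theta_2$ replaced by a positive number so small that $\kappa\ge\kappa_+$ still holds. \qed

\appendix

\section{Occupation estimates}

\begin{lemma}\label{A1}
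Let $\zeta$ be an It\^o process in $\R^d$. Suppose that, up to a stopping time $\vartheta$, its diffusion matrix lies between $\lambda I$ and $KI$ and its drift is bounded by $K\jb\zeta^{N_0}$. There are $C,N_1$, depending only on $d,\lambda,K,N_0$, such that for all Borel $M\ge0$ and all $t$,
$$
E\Big[\int_t^{t+1}M(\zeta_s)\one_{s<\vartheta}\,ds\,\Big|\,\mathcal F_t\Big]\le C\|M\|_{d,-N_1}.
$$
\end{lemma}

\begin{proof}
Continue $\zeta$ after $\vartheta$ as $\sqrt\lambda$ times a Brownian motion, so that we may take $\vartheta=\infty$. We use Krylov's inequality \cite[\S2.2, Theorem 4]{Kr}: if the drift is bounded by $1$ in a ball of radius $2$, then the conditional expectation of $\int M(\zeta_s)ds$, from a stopping time until the next exit from this ball, is at most $C\|M\|_{L^d}$.

First let $M$ vanish outside $\{|z|\le n\}$. Cover this set by $O((n/r)^d)$ balls of radius $r=cn^{-N_0}$. A visit to one of them starts when $\zeta$ is in the closed ball and ends when it leaves the concentric ball of radius $2r$. By Brownian scaling, each visit contributes at most $Cr\|M\|_{L^d}$ in conditional expectation. It also lasts at least $cr^2$ with conditional probability at least $\frac12$. So the expected number of visits that start in $[t,t+1]$ is at most $Cr^{-2}$. This gives the bound $Cn^N\|M\|_{L^d}$. For general $M$, sum over the shells $n-1\le|z|<n$ and take $N_1=N+2$.
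\end{proof}

\begin{lemma}\label{A2}
For every Borel $M\ge0$,
$$
P\Big(\int_0^\tau M(\xi_s)ds>C(T+1)\|M\|_{d,-N_1}\Big)\le2e^{-1/\eps}.
$$
In particular these events are negligible.
\end{lemma}

\begin{proof}
This is Khasminskii's argument. Let $k=C\|M\|_{d,-N_1}$ be the bound of Lemma \ref{A1} for $\zeta_t=\xi_{\eps t}$, and let $I=\int_t^{t+\eps}M(\xi_s)\one_{s<\tau}ds$. Iterating that bound gives $E[I^j|\mathcal F_t]\le j!(\eps k)^j$, so $E[e^{I/(2\eps k)}|\mathcal F_t]\le2$. Hence
$$
E\exp\Big(\frac1{2\eps k}\int_0^\tau M(\xi_s)ds\Big)\le2^{T/\eps+1}.
$$
Apply Chebyshev's inequality at the level $2k(T+1)$.
\end{proof}

\section{Excursions of the fast process}

\begin{lemma}\label{B1}
The variables $\Xi$ and $\nu^{-1}\sup_{s\le\tau}\jb{\xi_s}^{1+\alpha}$ are tight.
\end{lemma}

\begin{proof}
Let $\Phi(z)=c_0\jb z^{1+\alpha}$. For small $c_0$, assumptions (A$_a$) and (A$_b$) give
$$
\cL^ye^\Phi\le\big(C\jb z^{\alpha-1}-3c\jb z^{2\alpha}\big)e^\Phi\le C-2c\jb z^{2\alpha}e^\Phi ,
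$$
because $\alpha>-1$. Let $\Phi_\rho$ be the value of $\Phi$ at $|z|=\rho$, and put $\Psi=1+e^{\Phi-\Phi_\rho}$. Since $\Psi-1\ge\Psi/2$ for $|z|\ge\rho$,
$$
\cL^y\Psi\le\big(Ce^{-\Phi_\rho}-c\jb z^{2\alpha}\one_{|z|\ge\rho}\big)\Psi .
$$
Therefore
$$
\Psi(\xi_t)\exp\Big(\frac c\eps\int_0^t\jb{\xi_s}^{2\alpha}\one_{|\xi_s|\ge\rho}\,ds-\frac{Ct}\eps e^{-\Phi_\rho}\Big)
$$
is a positive supermartingale on $[0,\tau]$, and for small $\eps$ it starts below $2$. It exceeds $e^{L\nu}$ with probability at most $2e^{-L\nu}$.

As $\Phi_\rho$ is of order $\log^2(1/\eps)$, we have $\eps^{-1}e^{-\Phi_\rho}\to0$ and $\Phi_\rho=o(\nu)$. Recall that $\eps\nu=\delta^2$. Outside the exceptional event we conclude that $c\,\Xi\le L+1$ and $\sup_{s\le\tau}\Phi(\xi_s)\le(L+1)\nu$.
\end{proof}

\section{The Poisson equation}\label{aC}

The estimates below are of the type due to Pardoux and Veretennikov \cite{PV1,PV2}. We prove them because we need an unbounded drift, data in $L^p$ and uniformity in $y$. Let $z_t$ be the diffusion generated by $\cL=\cL^y$. All constants are independent of $y$.

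By (A$_a$) and (A$_b$), for every $k\ge0$ there is $n_0$ such that
\begin{equation}\label{lyap}
\cL\jb z^{k+2}\le C\one_{|z|\le n_0}-\jb z^k .
\end{equation}
It follows that $\pi_y(\jb\cdot^k)\le C$ and
\begin{equation}\label{supz}
P_z\Big(\sup_{s\le t}\jb{z_s}\ge x\Big)\le x^{-k-2}\big(\jb z^{k+2}+Ct\big).
\end{equation}

\begin{lemma}\label{C1}
{\rm(i)} For each $N$ there are $N',n_0,C$ such that, for all Borel $g$ and all stopping times $\vartheta$,
$$
E_z\int_0^\vartheta|g(z_t)|dt\le C\|g\|_{d,N}\Big(\jb z^{N'}+E_z\int_0^\vartheta\one_{|z_t|\le n_0}dt\Big).
$$
Moreover, $\pi_y(|g|)\le C\|g\|_{d,N}$.

{\rm(ii)} For each $p\ge2d$ and $N$ there are $N',C$ such that every $v\in W^{2,p}_{\rm loc}$ of polynomial growth satisfies
$$
\|v-v(0)\|_{p,N'}+\|Dv\|_{p,N'}\le C\|\cL v\|_{p,N}.
$$
If the right side is finite, then $\pi_y(\cL v)=0$.

{\rm(iii)} Let $g\in\cK$, and let $V$ be a Borel function of polynomial growth with $\inf V>0$. The only solution in $\cW$ of $\cL v-Vv=-g$ is
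$$
v(z)=E_z\int_0^\infty e^{-\int_0^tV(z_s)ds}g(z_t)dt .
$$

{\rm(iv)} For $g\in\cK$, the equation $\cL v=\pi_y(g)-g$ has a unique solution in $\cW$ with $v(0)=0$.
\end{lemma}

\begin{proof}
(i) Put $g_1(z)=E_z\int_0^1|g(z_t)|dt$. Split $g$ over the shells $2^j\le\jb z<2^{j+1}$, and apply Lemma \ref{A1} from the first time at which $\jb{z_t}\ge2^j$. By \eqref{supz}, for $k$ large,
$$
g_1(z)\le C\sum_j\jb z^k2^{-jk}2^{j(N+N_1)}\|g\|_{d,N}\le C\jb z^k\|g\|_{d,N}.
$$
By Fubini's theorem and the Markov property,
$$
E_z\int_0^\vartheta|g(z_t)|dt\le g_1(z)+E_z\int_0^\vartheta g_1(z_t)dt .
$$
Now use \eqref{lyap}. Also $\pi_y(|g|)=\pi_y(g_1)$.

(ii) We may assume that $\|\cL v\|_{p,N}\le1$. The It\^o--Krylov formula, (i) and \eqref{supz} give Dynkin's formula for $v$ at bounded stopping times. Integrating it against $\pi_y$ gives $\pi_y(\cL v)=0$.

Take $n_0$ from (i), applied with $N+d+1$, and let $\vartheta$ be the hitting time of the ball $\mathbb B=\{|z|\le n_0\}$. Then $E_z\vartheta<\infty$. By \eqref{lyap}, all moments of $z_{\vartheta\wedge t}$ are bounded in $t$. So Dynkin's formula extends to $\vartheta$, and (i) gives
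\begin{equation}\label{hit}
|v(z)-E_zv(z_\vartheta)|\le C\jb z^{N'} .
\end{equation}
Thus $\widetilde v=v-\min_{\mathbb B}v+C$ is nonnegative on $4\mathbb B$, and its infimum over $\mathbb B$ is $C$. The Krylov--Safonov inequality \cite[Theorems 9.20 and 9.22]{GT},
$$
\sup_{\mathbb B}\widetilde v\le C\big(\inf_{\mathbb B}\widetilde v+\|\cL\widetilde v\|_{L^p(4\mathbb B)}\big),
$$
bounds the oscillation of $v$ on $\mathbb B$. By \eqref{hit}, $|v(z)-v(0)|\le C\jb z^{N'}$.

Finally, apply the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} on balls centered at $z$ of radius $c\jb z^{-N_2}$. For large $N_2$, after rescaling to unit size, the drift and the H\"older norm of $a$ are uniformly bounded. Summing over a covering by such balls gives the bound for $Dv$.

(iii) The Dirichlet problems with zero boundary values on the balls $\{|z|<n\}$ are solvable in $W^{2,p}$ \cite[Theorem 9.15]{GT}. Their solutions are given by the stated formula stopped at the exit time. By (i) they converge to $v$ and are bounded by a fixed polynomial. Interior estimates show that $v$ solves the equation, and (ii) shows that $v\in\cW$. Uniqueness follows from the It\^o--Krylov formula and \eqref{supz}.

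(iv) Let $v_\mu$ be the solution in (iii) for $V=\mu\in(0,1)$. By (i), $\mu|v_\mu|\le C\jb z^{N'}$. By (ii), $v_\mu-v_\mu(0)$ and $Dv_\mu$ are bounded in weighted $L^p$ for every $p$. Along a subsequence $\mu\to0$ we obtain $v\in\cW$ with $v(0)=0$ such that $\cL v+g$ is constant. By (ii), this constant is $\pi_y(g)$ and $v$ is unique.
\end{proof}

\begin{lemma}\label{C2}
Let $f\in\cC^{\theta_1}$, and let $u(\cdot,y)\in\cW$ solve $\cL^yu=\overline f-f$ with $u(0,y)=0$. Then $\overline f,u,\nabla_zu\in\cC^{\theta_1}$. For every $p$ there is $N$ such that $y\mapsto Du(\cdot,y)$ is bounded and $\theta_1$-H\"older in $\|\cdot\|_{p,N}$. For a suitable version, $\sup_y|Du|\in\cK$.
\end{lemma}

\begin{proof}
The uniform bounds follow from Lemma \ref{C1}. Next,
\begin{align*}
\cL^y\big(u(\cdot,y)-u(\cdot,y')\big)&=\overline f(y)-\overline f(y')-\big(f(\cdot,y)-f(\cdot,y')\big)\\
&\quad-(\cL^y-\cL^{y'})u(\cdot,y').
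\end{align*}
The last two terms are $O(|y-y'|^{\theta_1})$ in some norm $\|\cdot\|_{p,N}$. Integration against $\pi_y$ gives the same bound for $\overline f(y)-\overline f(y')$. Lemma \ref{C1}(ii) now gives the H\"older bounds in weighted norms. Sobolev's embedding gives the pointwise bounds for $u$ and $\nabla_zu$. The last claim follows from Kolmogorov's continuity criterion with $p>\ell/\theta_1$.
\end{proof}

\begin{remark}\label{root}
Suppose that $a,b,A$, their first $y$-derivatives, and $F$ belong to $\cC^1$, as they do in \cite{GL}. Then $\mathsf F$ is locally Lipschitz by Lemma \ref{C2}. Let $f$ be an entry of $A$, and use the subscripts $\pm$ for values at $y\pm e$. We have
\begin{multline*}
\cL_+u_++\cL_-u_--2\cL u=\cL(u_++u_--2u)\\+(\cL_++\cL_--2\cL)u+\sum_\pm(\cL_\pm-\cL)(u_\pm-u).
\end{multline*}
Integration against $\pi_y$ gives $\overline f_++\overline f_--2\overline f=O(|e|^2)$. So $\mathsf A$ has locally bounded second derivatives. The square root of such a nonnegative matrix function is locally Lipschitz: apply \cite[Theorem 5.2.3]{SV} after a cut-off and a mollification.
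\end{remark}

\end{document}
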